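\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{a4wide}
\usepackage{booktabs}

\title{Threefolds with nef anticanonical class over finite fields\\ and the cone conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\F{\mathbf{F}}
\def\P{\mathbf{P}}
\def\O{\mathcal{O}}
\def\m{\mathfrak{m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\maketitle

A line bundle is {\it semiample} if some positive power of it has no
basepoints. For a variety whose anticanonical bundle is semiample, the
cone conjecture of Morrison, Kawamata and Totaro \cite[Conjecture
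8.1]{Totaro2008} predicts that the cones of nef and of movable
divisors are rational polyhedral up to the symmetries of the variety.

The basic example is a rational elliptic surface, where the symmetries
come from the Mordell--Weil group. Prendergast-Smith \cite{PS}
classified the extremal elliptic threefolds obtained from nets of
quadrics in $\P^3$, and proposed them as test cases: the conjecture
says that their Cox rings should be finitely generated. Like Totaro's
examples in \cite{Totaro2008}, they can be defined over finite fields,
and one of them exists only in characteristic $2$. In this paper we
prove the cone conjecture over $\overline{\F}_p$ for all smooth
threefolds with semiample, numerically nontrivial anticanonical class.
We also show that on a rational threefold it is enough to assume that
this class is nef.

\vspace{11pt}

{\bf Main Theorem:} {\it Let $p$ be any prime, and let $X$ be a smooth
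projective threefold over $\overline{\F}_p$.
\begin{enumerate}
\item[(a)] If $-K_X$ is nef and $\chi(\O_X)>0$, then $-K_X$ is
  semiample.
\item[(b)] If $-K_X$ is semiample and not numerically trivial, then
  $\Aut(X)$ acts on $\Nef(X)^+$, and $\PsAut(X)$ acts on $\Mov(X)^+$,
  with rational polyhedral fundamental domains. The small
  $\Q$-factorial modifications of $X$ are smooth, and there are
  finitely many up to isomorphism.
\item[(c)] If $X \rightarrow \P^2$ is the fibration given by a net of
  quadrics as in \cite{PS}, then the Cox ring of $X$ is finitely
  generated if and only if the fibration is extremal.
\end{enumerate}}

Here $C^+$ is the convex hull of the rational points of a closed cone
$C$. Since $24\chi(\O_X)=-K_X \cdot c_2$, the hypothesis of (a)
implies that of (b). A separably rationally connected threefold has
$H^1(\O_X)=H^3(\O_X)=0$ (see \cite{Gounelas}), so $\chi(\O_X)>0$. Hence
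{\it the cone conjecture holds for every smooth separably rationally
connected threefold over $\overline{\F}_p$ with nef anticanonical
class.} This is false over the complex numbers. The blowup of $\P^3$
in $8$ very general points has nef anticanonical class which is not
semiample; it has infinitely many flops but no nontrivial
pseudo-automorphism \cite{Gachet}.

Let us compare this with what is known. In characteristic $0$ the
conjecture was proved for surface pairs by Totaro \cite{Totaro2010},
and relative versions for threefolds go back to Kawamata
\cite{Kawamata}. Nets of quadrics with $8$ distinct basepoints were
studied in \cite{PS2012}. F.~Xu proved the conjecture for complex klt
Calabi--Yau threefold pairs with $\kappa(-K_X) \geq 1$ \cite{Xu2024},
and recently for rationally connected complex pairs of any dimension,
given good minimal models \cite{Xu2026}. So the complex analogue of (b)
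is known. In positive characteristic there are results for surfaces,
such as \cite{LieblichMaulik} for K3 surfaces, but I know of no earlier
general result for threefolds. The complex proofs rely on vanishing
theorems, the full minimal model program, and Torelli theorems or
boundedness of Fano fibrations. We use none of these. In particular
the fibres of our anticanonical maps are allowed to be quasi-elliptic
curves or non-normal surfaces.

The theorem stops short of the full conjecture in two ways. It says
nothing about $K_X \equiv 0$ or about singular pairs. Also, (b) is
stated for Morrison's cones $C^+$. We identify these with the cones of
effective nef and movable classes used in \cite{Totaro2008} only for
the threefolds in (c).

The paper is arranged as follows. Part (a) is Theorem
\ref{thm_semiample}. Theorem \ref{thm_polytope} shows that the movable
cone cuts certain polyhedral cones in polyhedral cones, which reduces
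(b) to a question about the generic fibre of the anticanonical map.
Theorem \ref{thm_finite} answers this question in the hardest case,
where the fibre is a surface. It produces automorphisms by counting
subvarieties of bounded degree over a finite field. Parts (b) and (c)
are Theorems \ref{thm_cone} and \ref{thm_cox}. Table \ref{table}
summarises the cases.

\begin{table}[h]
\begin{center}
\begin{tabular}{llll}
$\nu(-K_X)$ & {\bf Generic fibre} & {\bf Semiampleness from} & {\bf Symmetries from}\\
\toprule
$3$ & point & Keel's theorem & none needed\\
$2$ & curve of genus $1$ & Frobenius on a pencil & the Mordell--Weil group\\
$1$ & surface with $K \equiv 0$ & rank-$2$ bundles & counting over a finite field\\
\end{tabular}
\caption{The three cases of the Main Theorem.}
\label{table}
\end{center}
\end{table}

{\bf Notation and conventions:} The ground field is
$k=\overline{\F}_p$. We write $X$ for a smooth projective threefold,
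$K=K_X$, $A=-K$, and $H$ for a very ample divisor. We always assume
that $A$ is nef, and $\nu$ is the largest $i$ with $A^i \not\equiv 0$.

Let $\Lambda$ be the lattice of numerical classes of divisors, and
$V=\Lambda \otimes \R$. The cones $\Nef(X) \subset \Mov(X) \subset V$
are closed. A {\it small $\Q$-factorial modification} (SQM) is a
birational map to a normal $\Q$-factorial projective variety which is
an isomorphism in codimension $1$; we use it to identify divisor
classes. The group of such maps from $X$ to itself is $\PsAut(X)$.
Fundamental domains refer to the image of a group in $GL(V)$.

A numerically trivial line bundle on a projective $k$-scheme is torsion
\cite[Lemma 2.16]{Keel}. So numerical and $\Q$-linear equivalence agree
on $X$, and $V=\Pic(X) \otimes \R$. By the Hodge index theorem the form
$xyH$ on $V$ has signature $(1,\dim V-1)$. Thus if $x \neq 0$ is nef,
$xyH=0$ and $y^2H \geq 0$, then $y$ is a multiple of $x$ and $y^2H=0$.

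\section{Preliminaries} \label{prelims}

In this section we state the main results quoted later, all of which
hold for every $p$. We then prove two lemmas on nef divisors.

\begin{theorem}[Keel {\cite[0.3, 0.5, 0.6]{Keel}}] \label{keel}
\
\begin{enumerate}
\item A nef and big line bundle on a projective surface over $k$ is
  semiample.
\item If $L$ and $L-K$ are nef and big on $X$, then $L$ is semiample.
\item Let $\Delta$ be a $\Q$-boundary on $X$ such that $K+\Delta$ has
  an effective multiple. Then the $(K+\Delta)$-negative extremal rays
  of $\overline{NE}(X)$ are spanned by curves, and do not accumulate in
  the half-space $K+\Delta<0$.
\end{enumerate}
\end{theorem}

As $A$ is nef, the second statement shows that every nef and big
divisor on $X$ is semiample.

\begin{theorem} \label{mori}
\
\begin{enumerate}
\item {\rm (Mori; Koll\'ar \cite{Kollar1991})} A $K$-negative extremal
  ray on a smooth projective threefold contains a curve with $-K \cdot
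  C \leq 4$. It has a contraction, which is not small. If all fibres
  have dimension at most $1$, the contraction is the blowup of a smooth
  curve or a conic bundle.
\item {\rm (Miyaoka--Mori; \cite[II.5.8]{Kollar1996})} Let $C$ be a
  smooth curve in the smooth locus of a projective surface $T$, with
  $K_T \cdot C<0$, and let $M$ be nef on $T$. Then $T$ contains a
  rational curve of $M$-degree at most $4(M \cdot C)/(-K_T \cdot C)$.
\item {\rm (Tanaka \cite{TanakaFlop})} The flop of a small $K$-trivial
  extremal contraction of a smooth threefold exists and is smooth.
\end{enumerate}
\end{theorem}

\begin{theorem}[Looijenga {\cite[3.8, 4.1, 4.14]{Looijenga}}] \label{looijenga}
Let $\Gamma \subset GL(\Lambda)$ preserve a closed convex cone $C$ which
has nonempty interior and contains no line. For rational polyhedral
cones $\Pi,\Pi' \subset C$, the set of cones $\gamma\Pi \cap \Pi'$ with
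$\gamma \in \Gamma$ is finite. If $\Gamma\Pi$ contains the interior of
$C$, then $\Gamma$ has a rational polyhedral fundamental domain on
$C^+$.
\end{theorem}

By the first assertion, if $\Gamma\Pi$ contains the rational points of
the interior of $C$, then it contains the whole interior.

\begin{lemma} \label{lemma_descent}
Let $L$ be a nef divisor on $X$. Suppose there is a dominant rational
map from $X$ to a surface such that $L$ has degree $0$ on the closure
of the generic fibre. Then there is a birational model $g:W \rightarrow
T$ of the Stein factorisation of this map, with $T$ a smooth projective
surface and $W \rightarrow X$ a morphism, such that $L|_W \sim_\Q
g^*L_T$ for a nef $\Q$-divisor $L_T$. If $L^2 \not\equiv 0$ then $L$ is
semiample.
\end{lemma}

{\bf Proof:} Flatten the map, resolve the base and normalise. This
gives $g:W \rightarrow T$ with connected fibres, all of dimension $1$.
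Since $L$ is nef, it has degree $0$ on every component of every fibre.
Choose an ample class $H_W$ of degree $1$ on the generic fibre, and put
$L_T=g_*(L \cdot H_W)$. Let $H_T$ be ample on $T$.

Take any irreducible curve $C \subset T$. On each component of
$g^{-1}(C)$, the Hodge index theorem gives $L \equiv c\,g^*H_T$ for some
number $c$. The number is the same for two components which share a
curve dominating $C$, so by connectedness it is the same for all. Then
$L_T \cdot C=L \cdot H_W \cdot g^*C=c\,H_T \cdot C$. It follows that
$L-g^*L_T$ has degree $0$ on every curve in $W$, hence is torsion.

If $L^2 \not\equiv 0$ then $L_T$ is nef and big, so it is semiample by
Theorem \ref{keel}. \quad (QED Lemma \ref{lemma_descent})

\vspace{11pt}

Consider a pencil on $X$ with no fixed component, of class $M$ and with
parameter $t$. Its {\it generic member} $G$ is an integral Cartier
divisor in $X_{k(t)}$ with function field $k(X)$. Its dualising sheaf
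is $\omega_G=\O_G(K+M)$, and Riemann--Roch and Serre duality hold on
$G$ in their usual form.

\begin{lemma} \label{lemma_pencil}
Let $L$ be nef on $X$. Suppose $G$ carries line bundles $N$ with $L
\cdot N=0$ and $h^0(N)$ arbitrarily large. Then there is a map as in
Lemma \ref{lemma_descent} whose fibres lie in members of the pencil.
\end{lemma}

{\bf Proof:} The algebraic closure of $k(t)$ in $k(X)$ is finite over
$k(t)$. So some ratio $\varphi$ of two sections of some $N$ is
transcendental over $k(t)$. The generic fibre of $(t,\varphi)$ lies in
the zero locus of a section of $N$, and so has $L$-degree $0$. \quad
(QED Lemma \ref{lemma_pencil})

\section{Semiampleness of the anticanonical class} \label{section_semiample}

In this section we prove part (a) of the Main Theorem. For $\nu=2$ we
use Frobenius to move a curve with torsion normal bundle, an idea of
Ma\c{s}ek (see \cite{Totaro2009}). For $\nu=1$ we combine Miyaoka's use
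of rank-$2$ extensions \cite{Miyaoka} with the periodicity argument of
Lange--Stuhler \cite{LangeStuhler}.

\begin{theorem} \label{thm_semiample}
If $A$ is nef and $\chi(\O_X)>0$, then $A$ is semiample.
\end{theorem}

{\bf Proof:} We have $\nu>0$ because $A \cdot c_2=24\chi(\O_X)$, and the
case $\nu=3$ is Theorem \ref{keel}. So assume $A^3=0$. Riemann--Roch
gives $\chi(mA)=(2m+1)\chi(\O_X)$, and so by Serre duality
\begin{equation} \label{eq_rr}
h^0(mA)+h^1(-(m+1)A) \geq 2m+1 \qquad (m \geq 0).
\end{equation}

{\bf The case $\nu=2$.} By Fujita vanishing we can choose a smooth very
ample surface $H$ with $H^1(X,-H-mA)=0$ for all $m \geq 0$. Then
$h^1(X,-mA) \leq h^1(H,K_H+mA)$. This is bounded, since $A|_H$ is big
and semiample. So by (\ref{eq_rr}) some system $|mA|$ contains a
pencil. Let $\Phi$ be its fixed part, $M$ a member of its moving part,
and $G$ the generic member of the moving part.

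In the equalities $0=mA^3=A^2M+A^2\Phi$ and $mA^2M=AM^2+AM\Phi$ all
terms are nonnegative. Hence $A^2M=AM^2=0$. The effective Cartier
divisor $D=(M+\Phi)|_G$ has class $mA|_G$, so
\[
D^2=\omega_G \cdot D=0 .
\]
Also $D \neq 0$, because $AMH>0$ by the Hodge index theorem.

The surface $G$ is not defined over $k$, but I claim that $\O_D(D)$ is
nevertheless torsion. Let $\mathcal{D} \subset X \times \P^1$ be the
closure of a connected component of $D$, and let $h$ be the class of a
fibre over $\P^1$. On each irreducible component of the surface
$\mathcal{D}$, the nef classes $A$ and $h$ are orthogonal, so $A \equiv
ch$ for a rational number $c$. Components which meet in the generic
fibre give the same $c$. So $A-ch$ is numerically trivial on the
projective $k$-scheme $\mathcal{D}$, and hence torsion. Restricting to
the generic fibre proves the claim.

Choose $b>0$ with $\O_D(bD)$ trivial. Pulling back by Frobenius, we see
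that $\O_{qD}(bqD)$ is trivial for each power $q$ of $p$. Given $s$,
choose powers $q_1<\cdots<q_s$ of $p$ with $q_i \geq
1+b(q_1+\cdots+q_{i-1})$, and put
\[
j_i=b(q_i+\cdots+q_s), \qquad n=j_1+1 .
\]
Then $bq_i$ divides $j_i$, and $0<n-j_i \leq q_i$. So the ideal
$\O_{(n-j_i)D}(-j_iD)$ of $\O_{nD}$ is generated by one global section.
These $s$ ideals form a strictly decreasing chain, so $h^0(\O_{nD})
\geq s$. Since $\chi(\O_{nD})=0$ we also have $h^1(\O_{nD}) \geq s$, and
therefore
\[
h^0(\omega_G(nD))=h^2(\O_G(-nD)) \geq s-h^1(\O_G).
\]
As $A \cdot \omega_G(nD)=0$, Lemmas \ref{lemma_pencil} and
\ref{lemma_descent} show that $A$ is semiample.

\vspace{11pt}

{\bf The case $\nu=1$.} Suppose first that some $|mA|$ has a nonzero
moving part $M$. Then $AMH=0$ and $M^2H \geq 0$, so $M$ is proportional
to $A$ and two general members of $|M|$ are disjoint. Thus $A$ is
semiample. We therefore assume $h^0(mA) \leq 1$ for all $m$, and derive
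a contradiction. By (\ref{eq_rr}),
\begin{equation} \label{eq_h1}
h^1(-mA) \geq 2m-2 \qquad (m \geq 1).
\end{equation}

{\it Step 1: a multiple of $A$ is effective.} For large $m$ we have
$H^0(\Omega_X^1(-pmA))=0$, since $AH^2>0$. Hence Frobenius $H^1(-mA)
\rightarrow H^1(-pmA)$ is injective for all large $m$. So by
(\ref{eq_h1}) there is a multiple $N$ of $A$ and an extension of
$\O(N)$ by $\O(-N)$ whose Frobenius pullbacks
\[
0 \rightarrow \O(-N_e) \rightarrow \mathcal{E}_e \rightarrow \O(N_e)
\rightarrow 0, \qquad N_e=p^eN,
\]
are all nonsplit. Their Chern classes are numerically trivial.

Suppose some $\mathcal{E}_e$ is not slope semistable with respect to
$H$. It has a saturated subsheaf $\O(P)$ with $PH^2>0$. This maps
nontrivially to $\O(N_e)$, so $P=N_e-B$ with $B$ effective, and $B \neq
0$ as the extension is nonsplit. The class $c_2(\mathcal{E}_e(-P))
\equiv P^2$ is effective or zero, so $P^2H \geq 0$. Together with
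$PH^2>0$ this gives $PAH \geq 0$. But $PAH=-BAH \leq 0$. By the Hodge
index theorem $P$, and hence $B$, is proportional to $A$, as required.

Suppose instead that all the $\mathcal{E}_e$ are semistable. Semistable
sheaves with a given Hilbert polynomial form a bounded family
\cite{Langer}, and the $\mathcal{E}_e$ are defined over a single finite
field. So $\mathcal{E}_e \cong \mathcal{E}_{e'}$ for some $e<e'$. There
is no nonzero map $\O(-N_e) \rightarrow \O(-N_{e'})$. Hence the
composite $\O(-N_e) \rightarrow \mathcal{E}_{e'} \rightarrow
\O(N_{e'})$ is nonzero, and again a multiple of $A$ is effective.

{\it Step 2: a primitive divisor.} Take a connected component of a
divisor in $|mA|$, and divide it by the greatest common divisor of its
coefficients. Call the result $D$. Its components $D_i$ satisfy
$AD_iH=DD_iH=0$, so $A \equiv aD$ for some $a>0$. Since $A^2 \equiv 0$,
a $K$-negative extremal contraction of $X$ has fibres of dimension at
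most $1$. By Theorem \ref{mori} there is a curve $C$ with $0<A \cdot C
\leq 2$. As $D \cdot C$ is an integer, we get $a \leq 2$.

Next, a nonzero section $\sigma$ of $\O_D(-jD)$ vanishes nowhere. This
is Mumford's argument for curves of canonical type. Let $D' \leq D$ be
the largest subdivisor on which $\sigma$ vanishes, and $D''=D-D'$. Then
$\sigma$ is a section of $\O_{D''}(-jD-D')$ which is nonzero on each
reduced component. So $D'^2H=-D'D''H \geq 0$. By Zariski's lemma on $H$,
the divisor $D'$ is a rational multiple of $D$, and hence $D'=0$. Now
the zero locus of $\sigma$ on each $D_i$ has degree $0$, so it is
empty. It follows that $h^0(\O_D(-jD)) \leq 1$ for all $j$.

{\it Step 3: the divisor moves.} Let $n$ be sufficiently divisible. By
(\ref{eq_h1}) we have $h^1(-nD) \geq 2n/a-2 \geq n-2$, and so
\[
h^0(\O_{nD}) \geq n-c, \qquad c=2+h^1(\O_X).
\]
The sheaf $\O_{nD}$ has a filtration with $n$ quotients $\O_D(-jD)$,
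each contributing at most $1$ to $h^0$. So at most $c$ of them
contribute nothing. Hence for some $j$ with $1 \leq j \leq c+1$, a
nowhere vanishing section of $\O_D(-jD)$ extends to $(n-j)D$. One value
of $j$ works for arbitrarily large $n$, so $\O(jD)$ is trivial on every
thickening of $D$. For sufficiently divisible $n$ we conclude that
\[
h^0(X,nD) \geq h^0(\O_{nD}(nD))-h^1(\O_X) \geq n-c-h^1(\O_X).
\]
This contradicts our assumption. \quad (QED Theorem
\ref{thm_semiample})

\section{Flops and polyhedral cones} \label{section_flops}

From now on $A$ is semiample and $\nu \geq 1$. In this section we prove
a substitute for Shokurov's decomposition of a polytope of boundaries
by minimal models. (Li--Zhao \cite{LiZhao} combined that decomposition
with Theorem \ref{looijenga} in characteristic $0$.) The only
birational operations we need are flops of smooth threefolds, which is
why small primes cause no trouble.

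A {\it model} is a smooth SQM $Y$ of $X$ with $-K_Y$ semiample. A class
is {\it admissible} if it is a nonnegative combination of $K$ and prime
divisors. A {\it wall} of $Y$ is an extremal ray of $\overline{NE}(Y)$
on which $K$ or some prime divisor is negative. Clearly an admissible
class is nef on $Y$ if and only if it is nonnegative on all walls of
$Y$.

\begin{lemma} \label{lemma_walls}
Each wall of a model $Y$ is spanned by a curve, and hence by a
primitive linear form $c:\Lambda \rightarrow \Z$. It is of one of the
following kinds.
\begin{itemize}
\item {\rm Flopping:} $c(K)=0$, and the wall has a small contraction.
  Its flop is a model $Y^c$, and the rational classes in $\Nef(Y) \cap
  c^\perp$ are nef on $Y^c$.
\item {\rm Outer:} $c \geq 0$ on $\Mov(X)$, $c(K) \geq -4$, and $c(E)
  \geq -4$ for every prime divisor $E$. At most one prime divisor has
  $c(E)<0$, and it contains all curves of the wall.
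\end{itemize}
For fixed $Y$ and $E$, the numbers $c(E)$ are bounded below as $c$ runs
through all walls of $Y$.
\end{lemma}

{\bf Proof:} A $K$-negative wall is spanned by a curve and has $c(K)
\geq -4$, by Theorem \ref{mori}. Any other wall is $K$-trivial. A wall
which is nonnegative on all prime divisors is therefore outer.

Suppose the wall is negative on a prime divisor $E$. Averaging members
of $|mA|$, we find a boundary $\Delta$ with $K+\Delta \sim_\Q \frac12
E$. By Theorem \ref{keel} the wall is spanned by a curve and is cut out
on $\overline{NE}(Y)$ by a nef divisor $N$. For small $\epsilon>0$ the
class $N-\epsilon E$ is ample. So $N$ is big, hence semiample, and it
defines a birational contraction with exceptional locus inside $E$. If
$x$ is a rational nef class with $c(x)=0$, then $x+N$ is semiample too,
so $x$ descends to the target.

If the contraction is small, it is $K$-trivial and has a smooth flop,
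by Theorem \ref{mori}. As $A$ descends, the flop is a model. So the wall
is flopping.

Otherwise $E$ is contracted. The curves of the wall cover $E$, so $c$
is nonnegative on $\Mov(X)$ and on all other prime divisors. Let $T$ be
the normalisation of $E$. By adjunction, $K_T \cdot C \leq (K+E) \cdot C
\leq E \cdot C$ for a moving curve $C$ in the smooth locus of $T$. If
$E$ maps to a curve, take for $C$ a reduced component of a general
fibre. Then $C^2=0$, so $E \cdot C \geq -2$. If $E$ maps to a point,
take a general very ample $C$ and apply the second part of Theorem
\ref{mori} with $M=-E$. This gives a curve of $E$-degree at least $-4$.
In both cases $c(E) \geq -4$, and the wall is outer.

For the last statement we need only consider flopping curves $C \subset
E$, and we may discard the finitely many which lie in the singular
locus of $E$. The strict transform $C'$ on the minimal resolution $T'$
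of $T$ is contracted by a birational morphism, so $C'^2<0$. Adjunction
gives $E \cdot C \geq K_{T'} \cdot C' \geq -2-C'^2 \geq -1$. \quad (QED
Lemma \ref{lemma_walls})

\begin{lemma} \label{lemma_termination}
Let $x$ be a rational admissible class. There is no infinite sequence
of flops of $x$-negative walls. Consequently $x$ is either nef on some
model, or negative on an outer wall of some model.
\end{lemma}

{\bf Proof:} We use Shokurov's difficulty argument; compare
\cite[Theorem 6.17]{KollarMori}. Flops are $K$-trivial, so we may
replace $x$ by an effective integral divisor $B$. On a smooth threefold
the divisorial valuations of discrepancy $1$ are exactly the orders of
vanishing along curves. A flop preserves discrepancies, so each flopped
curve $C^+$ defines the same valuation as some flopping curve $C$. The
negativity lemma gives $\mult_{C^+}B<\mult_C B$.

Suppose the sequence is infinite. We show by descending induction on $d
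\geq 0$ that eventually all flopped curves have multiplicity less than
$d$. This is clear for large $d$, and absurd for $d=0$.

Assume that from now on all flopped curves have multiplicity at most
$d$. Let $B_{>d}$ be the union of the components of $B$ with coefficient
greater than $d$; it contains no flopped curve. Consider the sum of the
following two numbers:
\begin{itemize}
\item the number of curves of multiplicity greater than $d$ which do
  not lie in $B_{>d}$ (these lie in the singular locus of the support
  of $B$, so the number is finite);
\item the rank of the group of Weil divisors modulo numerical
  equivalence on the normalisation of $B_{>d}$.
\end{itemize}
No further flop increases either number. If a flopped curve has
multiplicity $d$, then a flopping curve has multiplicity greater than
$d$, and one of the numbers drops. So this happens finitely often,
which completes the induction. \quad (QED Lemma
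\ref{lemma_termination})

\begin{lemma} \label{lemma_dickson}
Let $v_1,\ldots,v_r \in \Lambda$, and let $\mathcal{W}$ be a set of
integral linear forms which is bounded below on each $v_i$. On the cone
spanned by the $v_i$, the inequalities $c \geq 0$ for $c \in
\mathcal{W}$ follow from finitely many of them.
\end{lemma}

{\bf Proof:} By Dickson's lemma, the set of vectors
$(c(v_1),\ldots,c(v_r)) \in \Z^r$ has finitely many minimal elements for
the coordinatewise order, and every vector dominates one of them. \quad
(QED Lemma \ref{lemma_dickson})

\begin{theorem} \label{thm_polytope}
Let $\Pi_0$ be the cone spanned by $K$ and finitely many prime
divisors. Then $\Pi=\Pi_0 \cap \Mov(X)$ is rational polyhedral. It is a
finite union of rational polyhedral cones, each contained in the nef
cone of a model.
\end{theorem}

{\bf Proof:} Let $\Pi' \supset \Pi$ be the part of $\Pi_0$ on which all
outer walls of all models are nonnegative. It is rational polyhedral by
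Lemmas \ref{lemma_walls} and \ref{lemma_dickson}. By Lemma
\ref{lemma_termination} each of its generators is nef on some model. So
$\Pi'=\Pi$.

For the second claim we add the generators of $\Pi$ one at a time. It
is enough to treat a cone $\Sigma+\R_{\geq 0}x$, where $x \in \Pi$ is
integral and $\Sigma \subset \Pi \cap \Nef(Y)$ is rational polyhedral.
The part $\Sigma'$ of this cone which is nef on $Y$ is cut out by the
$x$-negative flopping walls of $Y$. By Lemmas \ref{lemma_walls} and
\ref{lemma_dickson}, finitely many walls $c$ suffice. Put
$\Sigma_c=\Sigma' \cap c^\perp \subset \Nef(Y^c)$. Following rays in the
direction $x$, we see that
\[
\Sigma+\R_{\geq 0}x=\Sigma' \cup \bigcup_c\,(\Sigma_c+\R_{\geq 0}x).
\]
Now repeat with each pair $(Y^c,\Sigma_c)$. This produces a finitely
branching tree of $x$-negative flops. It has no infinite path by Lemma
\ref{lemma_termination}, so it is finite. \quad (QED Theorem
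\ref{thm_polytope})

\section{Polarisations of the generic fibre} \label{section_finite}

Let $f:X \rightarrow S$ be the contraction defined by $A$, with generic
fibre $X_\eta$. Every model maps to $S$. Let $V_0 \subset V$ be the span
of the {\it vertical} prime divisors, meaning those which do not
dominate $S$. Then $V/V_0=\Pic(X_\eta) \otimes \R$.

Since $X$ is smooth and $K$ is pulled back from $S$, the negativity
lemma shows that a birational self-map of $X$ over $S$ is an isomorphism
in codimension $1$. As $\dim X_\eta \leq 2$, the group of these maps is
$\Aut(X_\eta)$. So $\Aut(X_\eta) \subset \PsAut(X)$.

In the rest of this section we take $\nu=1$, and show that
$\Aut(X_\eta)$ is large. Here $S$ is a curve, and $A \equiv aF$, where
$F$ is a fibre. The surface $X_\eta$ is regular with $K \equiv 0$. It is
geometrically integral by Mac Lane's theorem, but need not be smooth.

\begin{theorem} \label{thm_finite}
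Suppose $\nu=1$, and fix $d>0$. The ample line bundles on $X_\eta$ of
self-intersection $d$ form finitely many $\Aut(X_\eta)$-orbits in
$V/V_0$.
\end{theorem}

{\bf Proof:} Fix vertical prime divisors $E_1,\ldots,E_r$ spanning $V_0$.
Fix a finite field $\F$ over which $X$, $f$, $F$ and line bundles giving
a basis of $\Lambda$ are defined. We represent every class in $\Lambda$
by a line bundle defined over $\F$. Let $L \in \Lambda$ be ample on
$X_\eta$ with $L^2F=d$. Below, `bounded' means bounded in terms of $X$
and $d$.

\vspace{6pt}

{\it Step 1: a nef class of bounded volume.} For suitable $m$ and $n$,
the system $|mL+nF|$ is nonempty and has only vertical fixed
components. So $L+V_0$ contains a rational effective class in
$\Mov(X)$. Adding $K$ repeatedly, we find a rational admissible class
$P \in L+V_0$ with $P \in \Mov(X)$ and $P+K \notin \Mov(X)$. By Lemma
\ref{lemma_termination}, $P$ is nef on a model $Y$, and there is an
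outer wall $c$ of some model with $c(P+K)<0 \leq c(P)$. Thus $c(K) \leq
-1$, and $c(P+nK) \leq -(n-1)$ for all $n \geq 1$.

Suppose $n \geq 2$ and $P^3>3nad=3P^2(nA)$ on $Y$. By Siu's inequality
$P+nK$ is big, so it is the class of an effective $\Q$-divisor $B$. By
Lemma \ref{lemma_walls}, $B$ contains the prime divisor $E$ with
$c(E)<0$ with coefficient at least $(n-1)/4$. This divisor contains
$K$-negative curves, so it dominates $S$. Intersecting with $L$ on
$X_\eta$ gives $d \geq (n-1)/4$. Therefore
\[
P^3 \leq 3ad(4d+2).
\]
Write $P=L+\sum r_jE_j$, and replace $L$ by $L+\sum \lceil r_j \rceil
E_j$. Then $L-P$ and $P+rF-L$ are effective classes.

\vspace{6pt}

{\it Step 2: local positivity.} Riemann--Roch gives $h^0(X_\eta,mL) \geq
m^2d/2+\chi(\O_{X_\eta})$ for $m>0$. If $|mL|$ maps $X_\eta$ to a curve,
that curve has degree at most $md$, so $h^0(X_\eta,mL) \leq md+1$. We
can therefore fix $m$, depending only on $X$ and $d$, such that $|mL|$
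is generically finite on $X_\eta$.

Put $N=mP+F$, a nef and big class on $Y$. I claim that
\begin{equation} \label{eq_seshadri}
N \cdot C \geq \mult_x C
\end{equation}
for all $x$ in a dense open subset $U \subset Y$ and all irreducible
curves $C$ through $x$. If $C$ dominates $S$, then $F \cdot C \geq
\mult_x C$. If $C$ lies in a fibre and $x$ is general, some section of
$mL$ on that fibre vanishes at $x$ but not on $C$. Then $mP \cdot C=mL
\cdot C \geq \mult_xC$. This proves the claim.

\vspace{6pt}

{\it Step 3: a birational map.} Let $N'=mL+F$. We show that $|K+12N'|$
defines a birational map, by the method of Musta\c{t}\u{a}--Schwede
\cite{MustataSchwede}.

The class $3N'-2N$ is big. Write it as $H'+B$, with $H'$ ample on $Y$
and $B$ effective with coefficients in $\Z[1/p]$. Take distinct points
$x,y \in U$ outside $B$, and blow them up, with exceptional divisors
$E_x$ and $E_y$. By (\ref{eq_seshadri}) the class $2N-E_x-E_y$ is nef,
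and so $2N+H'-E_x-E_y$ is ample. Let $q=p^e$ be large. By Serre
vanishing, the sections of $K+4q(3N'-B)$ generate all jets modulo
$(\m_x\m_y)^{4q}$. Hence so do the sections of $K+12qN'$.

Let $I=(\m_x\m_y)^2$. Its Frobenius power $I^{[q]}$ contains
$(\m_x\m_y)^{4q}$. The trace of the $e$-th power of Frobenius is a
surjective $\O_Y$-linear map
\[
\mathrm{Fr}^e_*\,\O_Y(K+12qN') \rightarrow \O_Y(K+12N'),
\]
so it takes sections in $I^{[q]}$ to sections in $I$. It follows that
the sections of $K+12N'$ generate all jets modulo $I$. So they define a
birational map $\phi_L$ onto a subvariety of some $\P^n$.

\vspace{6pt}

{\it Step 4: counting.} Let $M_L$ be the moving part of $|K+12N'|$, and
put
\[
Q_L=12m(P+rF)+12F .
\]
Then $Q_L$ is nef on $Y$ and $Q_L-M_L$ is effective. By Step 1,
$(Q_L+F)^3$ is bounded. This bounds the degree of the image of
\[
(\phi_L,f):X \dashrightarrow \P^n \times S,
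\]
and it bounds $n$, since the image in $\P^n$ is nondegenerate. The image
is defined over $\F$. So there are only finitely many possible images.

If $L_1$ and $L_2$ give the same image, then composing one map with the
inverse of the other gives an element of $\Aut(X_\eta)$ taking $M_{L_1}$
to $M_{L_2}$. After acting by $\Aut(X_\eta)$, we may therefore assume
that $M_L$ belongs to a fixed finite set of big classes. Then $Q_L-\delta
H$ is effective for a fixed $\delta>0$.

Let $W$ be the normalised graph of $X \dashrightarrow Y$. Pull back $Q_L$
from $Y$ and $H$ from $X$. Both become nef classes on $W$, and
$Q_L-\delta H$ is still effective because $|H|$ is basepoint-free. So
$\delta^2Q_LH^2 \leq Q_L^3$. Thus the pseudoeffective class $Q_L$ has
bounded degree on $X$, and so lies in a bounded subset of $V$. Its image
in $V/V_0$ is the lattice point $12mL$, for which there are now finitely
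many possibilities. \quad (QED Theorem \ref{thm_finite})

\section{The cone conjecture} \label{section_cone}

In this section we prove part (b) of the Main Theorem. We first treat
the generic fibre, working with linear rather than numerical
equivalence. For curves the argument is that of Kawamata
\cite{Kawamata}; the use of reflections for surfaces follows Sterk
\cite{Sterk}.

\begin{lemma} \label{lemma_generic}
Suppose $\nu \leq 2$. There are finitely many effective divisors on
$X_\eta$ such that every rational ample class in $V/V_0$ is
$\Aut(X_\eta)$-equivalent to a nonnegative combination of them.
\end{lemma}

{\bf Proof:} Let $x \mapsto \bar{x}$ be the map $V/V_0 \rightarrow
N^1(X_\eta)$, and let $J$ be its kernel. We will establish two facts.
\begin{enumerate}
\item[(i)] There are effective divisors $D_1,\ldots,D_s$ such that every
  ample class in $N^1(X_\eta)$ is $\Aut(X_\eta)$-equivalent to a
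  nonnegative combination of the $\bar{D}_i$.
\item[(ii)] There are automorphisms $\gamma_1,\ldots,\gamma_t$ acting by
  $\gamma_jx=x+\psi_j(\bar{x})$, with $\psi_j:N^1(X_\eta) \rightarrow J$
  linear, such that the $\psi_j(\bar{x})$ span $J$ for every rational
  ample $\bar{x}$.
\end{enumerate}
These imply the lemma. Given a rational ample $x$, we may assume by (i)
that $\bar{x}=\bar{y}$, where $y$ is a nonnegative combination of the
$D_i$. By (ii) we have $x=y+\sum u_j\psi_j(\bar{y})$. Applying powers of
the $\gamma_j$, we can arrange $0 \leq u_j \leq 1$. Then $x$ lies in the
convex hull of the classes $\gamma y$, where $\gamma$ runs through the
products of subsets of the $\gamma_j$. So the divisors $\gamma D_i$ will
do.

\vspace{11pt}

{\bf The case $\nu=2$.} Here $X_\eta$ is a regular curve of genus $1$,
and (i) is trivial. If $X_\eta$ is smooth, translation by $z \in
\Pic^0(X_\eta)$ acts by $x \mapsto x+(\deg x)z$, which gives (ii).

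If $X_\eta$ is not smooth, the normalisation of its reduced geometric
fibre has canonical divisor of strictly smaller degree
\cite{TanakaBase}, and so is $\P^1$. Thus $X_\eta$ has a finite cover by
a projective line over a finite extension of $k(S)$. Taking norms shows
that $\Pic^0(X_\eta)$ is torsion, so $J=0$.

\vspace{11pt}

{\bf The case $\nu=1$.} Let $O$ be the group of isometries of the
lattice in $N^1(X_\eta)$ which preserve the positive cone. By classical
reduction theory it has a rational polyhedral fundamental domain
$\Sigma$ on the rational hull of that cone (see \cite{Looijenga}). Call
the translates of $\Sigma$ {\it tiles}.

Let $C \subset X_\eta$ be an integral curve with $C^2<0$, and let $e$ be
the degree of the field $H^0(\O_C)$ over $k(S)$. All intersection numbers
with $C$ are divisible by $e$, and adjunction gives $C^2=-2e$. So the
reflection in $C$ belongs to $O$, and $C^\perp$ misses the interior of
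every tile. Hence a tile which contains an ample class consists of nef
classes, and its interior points are ample.

Fix a lattice point in the interior of $\Sigma$. Each tile is determined
by the corresponding translate of this point, and these translates all
have the same square. By Theorem \ref{thm_finite}, the tiles containing
ample classes form finitely many $\Aut(X_\eta)$-orbits. On a regular
projective surface with $K \equiv 0$ over any field, a nef $\Q$-divisor
is numerically equivalent to a semiample one \cite{BernasconiStigant}.
Applying this to the generators of finitely many tiles gives (i).

For (ii), let $\Gamma_0$ be the group of $k(S)$-points of the identity
component of the automorphism group scheme of $X_\eta$. It acts
trivially on $N^1(X_\eta)$. It has finite index in the stabiliser of any
ample numerical class, because that stabiliser is of finite type.

It also acts trivially on $J$. To see this, pass to the algebraic
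closure of $k(S)$. The reduced identity component of the Picard scheme
is an extension of a semiabelian variety by a unipotent group. A
connected group acts trivially on the first, and the points of the
second are torsion.

So $\Gamma_0$ acts by maps $x \mapsto x+\psi(\bar{x})$. The maps $\psi$
preserve lattices, so they form a finitely generated abelian group;
choose generators $\psi_j$. Let $\bar{x}$ be an integral ample class. By
Theorem \ref{thm_finite}, the lattice points of $V/V_0$ above $\bar{x}$
form finitely many orbits under the stabiliser of $\bar{x}$, and hence
under $\Gamma_0$. Therefore the $\psi_j(\bar{x})$ span $J$. \quad (QED
Lemma \ref{lemma_generic})

\begin{theorem} \label{thm_cone}
Suppose $-K_X$ is semiample and not numerically trivial. Then
$\PsAut(X)$ has a rational polyhedral fundamental domain on
$\Mov(X)^+$. Every SQM $Y$ of $X$ is a model, there are finitely many up
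to isomorphism, and $\Aut(Y)$ has a rational polyhedral fundamental
domain on $\Nef(Y)^+$.
\end{theorem}

{\bf Proof:} Put $\Gamma=\PsAut(X)$. We first find a cone $\Pi_0$ as in
Theorem \ref{thm_polytope} such that $\Gamma\Pi_0$ contains all rational
interior points of $\Mov(X)$.

If $\nu=3$, then $A$ is interior to a cone spanned by finitely many
prime divisors. Adding $K$ gives $\Pi_0=V$.

Suppose $\nu \leq 2$. For a vertical prime divisor $E$, the class $nA-E$
is effective for large $n$, so both $E$ and $-E$ are admissible. We can
therefore choose $\Pi_0$ to contain $V_0$ and the closures of the
divisors in Lemma \ref{lemma_generic}. An interior point of $\Mov(X)$ is
ample on $X_\eta$, so this cone has the required property.

By Theorem \ref{thm_polytope}, the cone $\Pi=\Pi_0 \cap \Mov(X)$ is
rational polyhedral. It is a finite union of rational polyhedral cones
$\Sigma_j \subset \Nef(Y_j)$. By Theorem \ref{looijenga}, $\Gamma\Pi$
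contains the interior of $\Mov(X)$, and the first statement follows.

Let $Y$ be an SQM. Its ample cone is an open set covered by the
countably many closed cones $\gamma\Nef(Y_j)$. So it meets the ample
cone of some $\gamma Y_j$, and hence $Y=\gamma Y_j$. This proves that $Y$
is a model, isomorphic to one of the $Y_j$.

Similarly, if $\gamma\Sigma_j$ meets the ample cone of $Y$, then $\gamma
Y_j=Y$. For each $j$, the elements $\gamma$ with $\gamma Y_j=Y$ form at
most one coset $\Aut(Y)\gamma_j$. The sum of the cones $\gamma_j\Sigma_j$
is a rational polyhedral cone in $\Nef(Y)$ whose $\Aut(Y)$-translates
cover the ample cone. Theorem \ref{looijenga} now gives the last
statement. \quad (QED Theorem \ref{thm_cone})

\section{Extremal fibrations and Cox rings} \label{section_extremal}

In this section we return to elliptic threefolds. When $\nu=2$, we follow
\cite{PS} in calling $f$ {\it extremal} if $\Pic^0(X_\eta)$ has rank $0$.

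\begin{corollary} \label{cor_extremal}
Suppose $A$ is semiample and $\nu=2$. If $f$ is extremal, then $\Mov(X)$
is rational polyhedral, and is a finite union of rational polyhedral nef
cones of models. If not, then neither $\Mov(X)$ nor the effective cone
is rational polyhedral.
\end{corollary}

{\bf Proof:} A full-dimensional rational polyhedral cone containing no
line is preserved by only finitely many elements of $GL(\Lambda)$. If $f$
is not extremal, a translation acts on $\Lambda$ with infinite order,
which gives the second statement. If $f$ is extremal then $J=0$, and no
automorphisms are needed in Lemma \ref{lemma_generic}. So $\Mov(X)=\Pi$,
and $\PsAut(X)$ acts through a finite group. Now apply Theorem
\ref{thm_cone}. \quad (QED Corollary \ref{cor_extremal})

\vspace{11pt}

Consider a net of quadrics in $\P^3$ with finite base locus, two of whose
members meet in a curve smooth at the basepoints. Blowing up the $8$
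basepoints, including infinitely near ones, gives a smooth threefold $X$
and a genus-$1$ fibration $f:X \rightarrow \P^2$. We have $A=2\Theta$,
where $\Theta=f^*\O(1)$ \cite[Section 1]{PS}.

\begin{theorem} \label{thm_cox}
For such a threefold $X$, every nef divisor on every SQM is semiample.
The Cox ring of $X$ is finitely generated if and only if $f$ is
extremal.
\end{theorem}

{\bf Proof:} No two quadrics in the net share a component, and $\Theta$
has degree $1$ on a general line in each exceptional divisor. So $f$
contracts no divisor to a point. Hence for each model $Y$, all fibres of
$Y \rightarrow \P^2$ have dimension $1$.

Let $L$ be nef on $Y$. By Theorem \ref{keel} we may assume $L^3=0$. There
are three cases.

\begin{enumerate}
\item $L\Theta^2=0$. The proof of Lemma \ref{lemma_descent}, with $W=Y$
  and $T=\P^2$, shows that $L$ is a multiple of $\Theta$.

\item $L^2\Theta>0$. Then $\chi(nL)$ grows like $n^2L^2\Theta/2$, while
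  $h^2(nL)=O(n)$ because $L$ is nef. So some $|nL|$ maps $Y$ onto a
  surface. As $L^3=0$, the generic fibre has $L$-degree $0$, and Lemma
  \ref{lemma_descent} shows that $L$ is semiample.

\item $L^2\Theta=0$ and $L\Theta^2>0$. Choose a point $z \in \P^2$, and
  let $G$ be the generic member of the pencil of preimages of lines
  through $z$. Then $\omega_G=\O_G(-\Theta)$, so $h^0(G,nL)$ is unbounded
  by Riemann--Roch. Lemma \ref{lemma_pencil} gives a covering family of
  $L$-trivial curves. Since $L\Theta^2>0$, a general one maps onto a
  general line through $z$. By Lemma \ref{lemma_descent}, $L$ is pulled
  back from a nef divisor $L_T$ on the surface $T$ parametrising these
  curves.

  A different point $z'$ gives a different family, whose image in $T$ is
  a moving family of $L_T$-trivial curves. By the Hodge index theorem,
  two general such curves are disjoint and numerically proportional to
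  $L_T$. So $L_T$, and hence $L$, is semiample.
\end{enumerate}

If $f$ is extremal, this and Corollary \ref{cor_extremal} say that $X$ is
a Mori dream space. So its Cox ring is finitely generated
\cite[Proposition 2.9]{HuKeel}. If $f$ is not extremal, the effective
cone is not rational polyhedral, so the Cox ring is not finitely
generated. \quad (QED Theorem \ref{thm_cox})

\vspace{11pt}

{\bf Remark:} By Theorem \ref{thm_polytope} and Lemmas \ref{lemma_walls}
and \ref{lemma_dickson}, effective movable classes lie in $\Mov(X)^+$ and
effective nef classes lie in $\Nef(X)^+$. For nets of quadrics, Theorem
\ref{thm_cox} gives the reverse inclusions, since $\Mov(X)^+=\Gamma\Pi$
\cite[4.1]{Looijenga}. So for these threefolds Theorem \ref{thm_cone}
also holds for the cones used in \cite{Totaro2008}.

\vspace{11pt}

{\bf Remark:} The extremal nets listed in \cite{PS} are defined over the
prime field, and their Cox rings commute with extension of the ground
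field. So these rings are finitely generated over every algebraically
closed field of positive characteristic, as predicted there.

\end{document}
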